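\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

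\title{Constant root numbers and elevated rank over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrad, Conrad, and Helfgott asked whether a non-isotrivial family of elliptic curves over a global field $K$ can have elevated rank. Granting the parity conjecture, they gave examples for $K=\bF_q(u)$ with $q$ odd. For every global function field $K$, including those of characteristic $2$, we construct a non-isotrivial elliptic curve over $K(T)$ of rank $0$ all of whose specializations have root number $-1$. In characteristic $p\ge5$ its $j$-invariant may be chosen outside $K(T^p)$, contrary to their expectation. More generally, every non-isotrivial family has a pullback with the same generic rank and constant root number. In the opposite direction, we prove unconditionally that both signs occur densely in every family that has a multiplicative fiber at a separable point.
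\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[Families of elevated rank]
Let $K$ be a global field and let $\cE$ be an elliptic curve over $K(T)$. By Silverman's specialization theorem, $\rk\cE_t(K)\ge\rk\cE(K(T))$ for all but finitely many $t\in\bP^1(K)$. One says that $\cE$ has \emph{elevated rank} if the inequality is strict for all but finitely many $t$. The parity conjecture asserts that $(-1)^{\rk E(K)}$ is the global root number $W(E)$, so it predicts elevated rank whenever
\begin{equation}\label{star}\tag{$\ast$}
W(\cE_t)=-(-1)^{\rk\cE(K(T))}\qquad\text{for all but finitely many }t\in\bP^1(K).
\end{equation}
B.~Conrad, K.~Conrad, and Helfgott asked in \cite{CCH05} whether, for a given $K$, there is an $\cE$ of elevated rank that is \emph{non-isotrivial} in the sense that $j(\cE)\notin K$.
\end{pp}

\begin{pp}[Earlier work]
For $K=\bQ$, isotrivial families satisfying \eqref{star} were found by Cassels and Schinzel \cite{CS82} and by Rohrlich \cite{Roh93}. Standard conjectures of analytic number theory exclude non-isotrivial ones; see \cite[App.~A]{CCH05}, \cite{Hel09}, and \cite{Des19}. For $K=\bF_q(u)$ with $q$ odd, \cite[Thm.~1.1]{CCH05} exhibits non-isotrivial families of generic rank $1$ that satisfy \eqref{star}. In \cite[Rem.~1.3]{CCH05}, the authors expect that there are also examples in characteristic $2$, that there are examples of generic rank $0$, and that every example in characteristic $p$ has $j(\cE)\in K(T^p)$. Our main result addresses all three expectations, over function fields of any genus.
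\end{pp}

\begin{thm}[Theorem \ref{main}]\label{main-ann}
For every global field $K$ of characteristic $p>0$, there is a non-isotrivial elliptic curve $\cE$ over $K(T)$ of rank $0$ such that $\cE_t$ is smooth and $W(\cE_t)=-1$ for every $t\in\bP^1(K)$. If $p\ge5$, then one may arrange that $j(\cE)\notin K(T^p)$.
\end{thm}

The first assertion is an instance of a general phenomenon. For a nonconstant $\varphi\colon\bP^1_K\to\bP^1_K$, let $\varphi^*\cE$ denote the pullback of $\cE$.

\begin{thm}[Theorems \ref{pullback} and \ref{vary}, Corollary \ref{vary-odd}]\label{gen-ann}
Let $K$ be a global field of characteristic $p>0$ and let $\cE$ be a non-isotrivial elliptic curve over $K(T)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For every $t_0\in\bP^1(K)$ at which $\cE$ has good reduction, there is a $\varphi$ such that $\varphi^*\cE$ has the same rank as $\cE$ and all its fibers over $\bP^1(K)$ are smooth with root number $W(\cE_{t_0})$.
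\item Let $\tau$ be a closed point of $\bP^1_K$ with $K(\tau)/K$ separable. Suppose that $\cE$ has multiplicative reduction at $\tau$ or, if $p\neq2$, merely that $j(\cE)$ has a pole at $\tau$. Then, for each sign $\epsilon$ and each finite set of places $\Sigma_0$, the $t\in\bP^1(K)$ with $W(\cE_t)=\epsilon$ are dense in $\prod_{v\in\Sigma_0}\bP^1(K_v)$.
\end{enumerate}
\end{thm}

Thus every $\cE$ as in (b) has a pullback of the same rank that satisfies \eqref{star}. The curves $y^2+xy=x^3-T^{p^m+1}$ of \cite{Ulm02} are multiplicative at $T=0$, so they give examples of arbitrarily large generic rank. Part (b) also supplies a substitute for the third expectation: if $p\ne2$, then \eqref{star} forces every pole of $j(\cE)$ to be inseparable over $K$.

\begin{pp}[The role of the parity conjecture]
Theorems \ref{main-ann} and \ref{gen-ann} are unconditional. In Theorem \ref{main-ann} they give $L(\cE_t,1)=0$ for every $t$ and, by \cite{TY14}, an odd $\ell^\infty$-Selmer corank for every $t$ and every prime $\ell$. As in \cite{CCH05}, the passage to Mordell--Weil ranks needs the parity conjecture, which we do not prove. We also do not decide whether \eqref{star} forces $j(\cE)\in K(T^p)$ when $p\le3$.
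\end{pp}

\begin{pp}[The method of proof]
Write $K=k(C)$. If $t\in K$ is a $p^m$-th power with $m$ large, then near each of its points the graph of $t$ in $C\times\bP^1$ agrees to high order with a curve $T=\text{const}$. We deduce in \S\ref{local} that the local root number of $\cE_t$ at a point where the graph meets a component $Z$ of the bad locus depends only on that point, and that it is a fixed sign times a quadratic character of $Z$. No formula for wild root numbers is needed. Artin reciprocity then controls the product of the character values, and it remains to know the parity of the number of intersection points.

For polynomials, this parity is governed by the formulas of Pellet and Swan \cite{Swa62}; the latter is proved by lifting to characteristic $0$. Its periodicity on inseparable families was discovered by Conrad, Conrad, and Gross \cite{CCG08}. It underlies \cite{CCH05}, as well as the M\"obius cancellation theorems of Sawin and Shusterman \cite{SS22} for large odd $q$. In \S\ref{weil} we prove a version with explicit local terms, valid on every curve and in every characteristic, by using Weil indices and, if $p=2$, a lift of $Z$ modulo $4$. We make the local terms constant in \S\ref{const} and make exactly one of them change sign in \S\ref{var}.
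\end{pp}

\begin{pp}[Notation and conventions]
From now on, $k$ is a finite field of characteristic $p$ and $K=k(C)$ for a smooth projective geometrically connected curve $C$. We fix a prime $\ell\ne p$. The residue field at a place $v$ is $k(v)$, and $\deg v=[k(v):k]$. Quadratic characters are allowed to be trivial. We write $w(E)$ for the root number of an elliptic curve over a local field, so that $W(E)=\prod_vw_v(E)$. We use the following standard facts (see \cite{Roh94} and \cite[Thm.~3.1]{CCH05}).
\begin{itemize}
\item $w(E)$ is $1$ for good or nonsplit multiplicative reduction and $-1$ for split multiplicative reduction.
\item The twist of a curve with good reduction by a quadratic character $\chi$ has root number $\chi(-1)$. The root number of the twist of a Tate curve by $\chi$ depends only on $\chi$.
\item If $p\ge5$ and $j(E)$ is integral, then $w(E)$ is the value of the nontrivial quadratic character of the residue field at one of $1,-1,-2,-3$.
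\end{itemize}
By \cite[\S9]{Del73}, $W(E)$ is the sign of the functional equation of $L(E,s)$.
\end{pp}

\section{Local root numbers in algebraic families}\label{local}

The goal of this section is Proposition \ref{generic}, which describes how local root numbers vary over a variety. We begin with a local constancy statement. Such statements are known (see \cite[Prop.~4.2]{Hel09}, \cite[Prop.~3.3]{DD11}, and \cite[\S3]{CI16}), but we need a radius that depends only on the valuation of the discriminant.

\begin{lem}\label{close}
Let $F$ be a nonarchimedean local field and let $E$ and $E'$ be Weierstrass equations over $\cO_F$. If the discriminant of $E$ has valuation $d<\infty$ and $E\equiv E'\bmod\fm_F^{d+1}$, then $E'$ is an elliptic curve and $w(E)=w(E')$.
\end{lem}

\begin{proof}
The discriminant of $E'$ also has valuation $d$. Choose a finite Galois extension $F'/F$ over which $E$ is semistable, and a change of variables $A=(u,r,s,t)$ that carries $E$ to a minimal equation $AE$ over $F'$. By \cite[VII.1.3]{Sil09}, the elements $u,r,s,t$ are integral, and $12v_F(u)\le d$. The quantity $u^ia_i(AE)$ is a polynomial with integer coefficients in $r,s,t$ and the $a_j(E)$, so
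\[
v_F\bigl(a_i(AE)-a_i(AE')\bigr)\ge d+1-6v_F(u)>0.
\]
Hence $AE'$ is integral and has the same smooth or nodal reduction $\ov E$ as $AE$. Reduction of torsion points gives isomorphisms
\[
V_\ell(E)^{I_{F'}}\simeq V_\ell(\ov E^{\,\mathrm{sm}})\simeq V_\ell(E')^{I_{F'}},
\]
where $I_{F'}$ is the inertia group.

Let $\sigma$ be in the absolute Galois group of $F$. The change of variables $B_\sigma=A\circ\sigma(A)^{-1}$ relates two minimal equations, so it is invertible over $\cO_{F'}$. For a point $P$ of either $E$ or $E'$ we have $A(\sigma P)=B_\sigma(\sigma(AP))$. Thus, through either isomorphism, $\sigma$ acts on the middle term by the reduction of $B_\sigma\circ\sigma$, and the composite isomorphism is Galois equivariant.

If $\ov E$ is smooth, this says that $V_\ell(E)\simeq V_\ell(E')$. If $\ov E$ is nodal, then $E$ and $E'$ are twists of Tate curves by quadratic characters $\chi$ and $\chi'$, and it says that $\chi\otimes\bQ_\ell(1)\simeq\chi'\otimes\bQ_\ell(1)$. In both cases $w(E)=w(E')$.
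\end{proof}

The next result is in the spirit of the continuity theorem for local $\varepsilon$-factors in \cite{Tak20}. We prove it directly by globalizing to a curve that is semistable at all other places, a device familiar from \cite{DD11}.

\begin{prop}\label{generic}
Let $B$ be an integral affine $k$-variety of positive dimension. Let $E$ be a Weierstrass equation over $\cO(B)[[z]]$ whose discriminant is $z^d$ times a unit. There are a dense open $B^\circ\subset B$, an $e\in\{0,1\}$, and a character $\chi\colon\pi_1(B^\circ)\to\{\pm1\}$ such that, for every closed point $b\in B^\circ$, the elliptic curve $E_b$ over $k(b)((z))$ satisfies
\[
w(E_b)=(-1)^e\chi(\Fr_b).
\]
\end{prop}

\begin{proof}
Let $L$ be the function field of $B$; it is infinite. Consider the affine space $\mathbf A$ over $L$ of Weierstrass equations with coefficients $a_i\in H^0(\bP^1_L,\cO(i(d+1)))$ that are congruent to $E$ modulo $z^{d+1}$. Evaluation at any geometric point of $\bP^1\setminus\{0\}$ is a surjective affine map $\mathbf A\to\bA^5$. The cuspidal locus $c_4=\Delta=0$ has codimension $2$ in $\bA^5$, since it is the orbit of $y^2=x^3$ under the changes of variables $(1,r,s,t)$. Therefore the equations with a cuspidal fiber over $\bP^1\setminus\{0\}$ are not dense in $\mathbf A$, and some $\mathbf E\in\mathbf A(L)$ has no such fiber.

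After shrinking $B$, we may assume that $B$ is smooth, that $\mathbf E$ is defined over $\bP^1_B$, and that it has no cuspidal fiber away from $z=0$. For a closed point $b$, the curve $\mathbf E_b$ over $k(b)(z)$ is then semistable away from $0$, and $w_0(\mathbf E_b)=w(E_b)$ by Lemma \ref{close}.

Let $U\subset\bP^1_B$ be the open subset where $\Delta/z^d$ does not vanish; it contains the section $z=0$. Let $\cV$ be the direct image to $U$ of the lisse sheaf $H^1(\mathbf E,\bQ_\ell)(1)$ on $U\setminus\{z=0\}$, and let $f\colon U\to B$ be the projection. By generic base change and constructibility \cite[Th.~finitude]{Del77}, we may shrink $B$ so that the formation of $\cV$ commutes with base change, the sheaves $R^if_!\cV$ are lisse, and every geometric fiber of $\bP^1_B\setminus U$ has the same number $m$ of points. Set
\[
\textstyle\delta=\bigotimes_i(\det R^if_!\cV)^{(-1)^{i+1}},\qquad n=\sum_i(-1)^{i+1}\rk R^if_!\cV.
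\]
Let $\Fr_b$ be the geometric Frobenius and let $q=\#k(b)$. By the trace formula, the rational function $L(U_b,\cV,X)$ has leading coefficient $(-1)^n\delta(\Fr_b)$.

On the other hand, write the complete $L$-function of $\mathbf E_b$ as $\Lambda(X)$ with $X=q^{1-s}$. We have $\Lambda(0)=1$ and $\Lambda(X)=W(\mathbf E_b)X^N\Lambda(1/X)$ for some $N$, so the leading coefficient of $\Lambda$ is $W(\mathbf E_b)$. Every place $v\notin U_b$ is multiplicative, so
\[
L(U_b,\cV,X)=\Lambda(X)\prod_{v\notin U_b}\bigl(1+w_v(\mathbf E_b)(X/q)^{[k(v):k(b)]}\bigr).
\]
Comparing leading coefficients gives $(-1)^n\delta(\Fr_b)=q^{-m}w(E_b)$. The Tate twist $\chi=\delta(-m)$ therefore takes the values $\pm1$ on Frobenius elements, and hence everywhere by the Chebotarev density theorem. It remains to take $e\equiv n\bmod2$.
\end{proof}

\section{Weil indices and the parity of the number of zeros}\label{weil}

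In this section, $L$ is the function field of a smooth projective connected curve $Z$ over $k$. Our aim is to express the parity of the number of zeros of a function $c-g^n$ in terms of the behavior of $g$ at finitely many places that do not depend on $g$.

\begin{pp}[Lifting modulo $4$]
If $p\ne2$, set $A=k$ and $\wt Z=Z$, and let $\psi(a)=\exp(2\pi i\Tr_{k/\bF_p}(a)/p)$. If $p=2$, let $A=W_2(k)$ be the ring of Witt vectors of length $2$, choose a smooth proper lift $\wt Z$ of $Z$ to $A$, and let $\psi(a)=\exp(2\pi i\Tr(a)/4)$, with the trace taken to $\mathbb Z/4$. In both cases $\psi_0(a)=\psi(2\wt a)$ is a nontrivial additive character of $k$. Here and below a tilde denotes a lift. The square $\wt a^{\,2}$ of a lift depends only on $a$.

Let $\wt L$ be the local ring of $\wt Z$ at its generic point. The completed local ring at a place $x$ is $\wt\cO_x\simeq A_x[[z]]$, where $A_x$ is the unramified extension of $A$ with residue field $k(x)$; we set $\wt L_x=A_x((z))$. Let $\Res_x$ be the residue at $x$ followed by the trace to $A$. The residue theorem $\sum_x\Res_x\omega=0$ holds for $\omega\in\Omega^1_{\wt L/A}$ (see \cite[App.~B]{Con00} for Artinian bases).
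\end{pp}

\begin{pp}[Weil indices]
Let $\omega\in\wt L_x\,dz$ have a nonzero reduction $\ov\omega$. For $f\in L_x$, set $q_\omega(f)=\psi(\Res_x\wt f^{\,2}\omega)$. Then
\[
q_\omega(f+h)\,q_\omega(f)^{-1}q_\omega(h)^{-1}=\psi_0(\Res_xfh\,\ov\omega),
\]
which is a perfect pairing on $L_x$. Thus $q_\omega$ is a nondegenerate character of the second degree in the sense of \cite{Wei64}. Its \emph{Weil index} is the complex number of absolute value $1$ given by
\[
\gamma_x(\omega)=[\fa^\perp:\fa]^{-1/2}\sum_{f\in\fa^\perp/\fa}q_\omega(f)
\]
for any fractional ideal $\fa$ on which $q_\omega$ is trivial.

Suppose that $\omega\in\Omega^1_{\wt L/A}$ has a nonzero reduction. By the residue theorem, the product of the local $q_\omega$ is trivial on the subgroup $L$ of the adeles, and this subgroup is its own orthogonal complement. Weil's product formula \cite[Thm.~5 and no.~30]{Wei64} therefore gives
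\begin{equation}\label{prod}
\textstyle\prod_x\gamma_x(\omega)=1.
\end{equation}
We set $\gamma=(\#k)^{-1/2}\sum_{a\in k}\psi(\wt a^{\,2})$. For $\rho\in k(x)^\times$, we let $\eta(\rho)$ be the quadratic residue symbol if $p\ne2$, and we set $\eta(\rho)=(-1)^{\Tr_{k(x)/\bF_2}(1/\rho)}$ if $p=2$.
\end{pp}

\begin{lem}\label{index}
Let $x$ be a place of $L$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\omega\in h^2\,\wt\cO_x^\times\,dz$ for some $h\in\wt L_x^\times$, then $\gamma_x(\omega)=1$.
\item For every $\omega$ there is an $N$ such that $\gamma_x(h\omega)=\gamma_x(\omega)$ for all $h\in1+z^N\wt\cO_x$.
\item If $y\in\wt\cO_x$ lifts a uniformizer, then $\gamma_x(dy/y)=-(-\gamma)^{\deg x}$. Moreover, $(-\gamma)^{4p}=1$.
\item If $y\equiv\wt\rho+z^2+z^3\bmod z^4\wt\cO_x$ with $\wt\rho\in A_x^\times$, then $\gamma_x(dy/y)=\kappa_x\,\eta(\rho)$, where $\kappa_x$ depends only on $k(x)$.
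\end{enumerate}
\end{lem}

\begin{proof}
(a) The substitution $f\mapsto\ov hf$ reduces us to $h=1$, and then we may take $\fa=\fa^\perp=\cO_x$.

(b) For large $N$, the functions $q_{h\omega}$ and $q_\omega$ agree on $\fa^\perp$, and the orthogonal complement of $\fa$ is the same for both.

(c) We have $\wt\cO_x=A_x[[y]]$. With $\fa=\fm_x$ and $\fa^\perp=\cO_x$, the sum in question is $G_m=\sum_{a\in k_m}\psi(\Tr\wt a^{\,2})$, where $k_m=k(x)$ has degree $m$ over $k$. The usual proof of the Hasse--Davenport relation applies. Namely, the function
\[
\lambda(Y^m+a_1Y^{m-1}+a_2Y^{m-2}+\cdots)=\psi(\wt a_1^{\,2}-2\wt a_2)
\]
on monic polynomials is multiplicative, because $\wt a_1^{\,2}-2\wt a_2$ is the sum of the squares of the roots of a lift. Its sum over each degree $m\ge2$ vanishes. The Euler product gives $1+G_1X=\exp(\sum_mG_mX^m/m)$, so $G_m=-(-G_1)^m$, as claimed. If $p\ne2$, then $\gamma^2=\pm1$. If $p=2$, the same relation for $k/\bF_2$ shows that $-\gamma$ is a power of $-(1+i)/\sqrt2$.

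(d) Take $\fa=\cO_x$. If $p\ne2$, then $dy/y=(2z/\rho+\cdots)\,dz$ and $\fa^\perp=z^{-1}\cO_x$. The sum is $\sum_a\psi(\Tr(2a^2/\rho))=\eta(2\rho)G_{\deg x}$. If $p=2$, then $\fa^\perp=z^{-2}\cO_x$ and
\[
dy/y=\bigl(2z/\wt\rho+3z^2/\wt\rho-2z^3/\wt\rho^{\,2}+O(z^4)\bigr)\,dz.
\]
Hence, with the trace taken to $\bF_2$,
\[
q_{dy/y}(az^{-1}+bz^{-2})=(-1)^{\Tr(a^2/\rho+ab/\rho+b^2/\rho^2)}=(-1)^{\Tr(a^2/\rho+(a+1)b/\rho)}.
\]
The sum over $b$ vanishes unless $a=1$, so $\gamma_x(dy/y)=\eta(\rho)$.
\end{proof}

\begin{pp}[The signs $M(g)$]\label{M-def}
Fix a $c\in L\setminus L^p$, a lift $\wt c\in\wt L$, an $e\in\{0,1\}$, and a quadratic idele class character $\chi=\prod\chi_x$ of $L$. Let $S$ be a finite set of places outside which $\chi$ is unramified, $\wt c$ is regular, and $dc$ has no zero. Let $n$ be a positive multiple of $4p$. For $g\in L$, set
\[
y=c-g^n,\qquad\wt y=\wt c-\wt g^{\,n}.
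\]
Then $y\ne0$, the lift $\wt y$ does not depend on the choice of $\wt g$, and $d\wt y=d\wt c$ because $n=0$ in $A$. Let $D$ be the set of zeros of $y$ outside $S$. Define
\[
M(g)=\prod_{x\in D}(-1)^e\chi(\Fr_x)\qquad\text{and}\qquad M_x(g)=\chi_x(y)\,\gamma_x(d\wt c/\wt y)^{-e}\quad\text{for }x\in S.
\]
\end{pp}

\begin{prop}\label{recip}
If $v_x(y)=v_x(c)$ for every $x\in S$, then
\[
M(g)/M(0)=\textstyle\prod_{x\in S}M_x(g)/M_x(0).
\]
Moreover, for $x\in S$, we have $v_x(y)=v_x(c)$ and $M_x(g)=M_x(0)$ once $v_x(g^n)$ exceeds a bound that is independent of $n$ and $g$.
\end{prop}

\begin{proof}
Let $x\notin S$. If $g$ has a pole at $x$, then $\wt y=-\wt g^{\,n}(1-\wt c\,\wt g^{\,-n})$ is a square times a unit of $\wt\cO_x$. If $g$ is regular at $x$ and $x\notin D$, then $\wt y$ is a unit. In both cases $\chi_x(y)=1$ and, by Lemma \ref{index}~(a), $\gamma_x(d\wt c/\wt y)=1$. If $x\in D$, then $y$ is a uniformizer because $dy=dc$. In that case $\chi_x(y)=\chi(\Fr_x)$ and $\gamma_x(d\wt c/\wt y)=-(-\gamma)^{\deg x}$. Artin reciprocity and \eqref{prod} now give
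\[
M(g)=(-\gamma)^{-e\deg D}\textstyle\prod_{x\in S}M_x(g).
\]
The poles of $y$ outside $S$ have orders divisible by $n$, so $\deg D\equiv-\sum_{x\in S}v_x(c)\deg x\bmod n$. By Lemma \ref{index}~(c), the first factor is therefore independent of $g$. The last assertion follows from $\wt y=\wt c\,(1-\wt g^{\,n}/\wt c)$ and Lemma \ref{index}~(b).
\end{proof}

\section{Pullbacks with constant root number}\label{const}

Throughout this section, $\cE$ is an elliptic curve over $K(T)$. We first show that the root number is constant on a set of high powers, and then map all of $\bP^1(K)$ into this set without changing the generic rank.

\begin{pp}[Spreading out]\label{spread}
Choose the coordinate $T$ so that $\cE$ has good reduction at $T=\infty$, and fix a minimal Weierstrass equation over the principal ideal domain $K[T]$. Its discriminant is a constant times $\prod_im_i^{d_i}$, with $m_i$ distinct, monic, and irreducible. Let $L_i=K[T]/(m_i)$, and let $c_i\in L_i$ be the class of $T$. For a large enough finite set of places $\Sigma$, the curve $C^\circ=C\setminus\Sigma=\operatorname{Spec}\cO$ has the following properties.
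\begin{itemize}
\item The equation and the $m_i$ have coefficients in $\cO$, and the constant above is in $\cO^\times$.
\item The curves $Z_i=\operatorname{Spec}\cO[T]/(m_i)$ are pairwise disjoint and smooth over $k$. In particular, the closed points of $Z_i$ are the places of $L_i$ that do not lie over $\Sigma$.
\item $\cE$ extends to an elliptic curve over $\bP^1_{C^\circ}\setminus\bigcup_iZ_i$.
\item Some $u\in\cO$ defines an \'etale map $C^\circ\to\bA^1_k$.
\end{itemize}
Taylor expansion with respect to $u$ is a ring homomorphism $\cO\to\cO[[z]]$ with $u\mapsto u+z$. Its specialization at a point $v\in C^\circ$ is the inclusion of $\cO$ in $\cO_v=k(v)[[z]]$, where $z=u-u(v)$.
\end{pp}

\begin{pp}[Admissible coordinates]\label{adm}
We call the coordinate $T$ \emph{admissible} if $\cE$ has good reduction at $T=0$ and at $T=\infty$, and $c_i\notin L_i^p$ for every $i$.

Every point $t_0\in\bP^1(K)$ of good reduction is the origin of an admissible coordinate. To see this, start with a $T$ that vanishes at $t_0$ and has its pole at a point of good reduction, and replace it by $T/h$ with $h\in K^\times$. If $c_i/h$ and $c_i/h'$ both lie in $L_i^p$, then $h/h'\in K^p$: otherwise $K=K^p(h/h')\subset L_i^p$, and then $L_i=K(c_i)$ would be perfect. Thus the unsuitable $h$ lie in finitely many cosets of $K^{\times p}$, which has infinite index in $K^\times$.
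\end{pp}

\begin{pp}[A formula for the root number]\label{formula}
Suppose that $T$ is admissible, and enlarge $\Sigma$ so that $dc_i$ has no zero on $Z_i$. Since $\Omega^1_{Z_i}$ is generated by $du$ and $dT$ with the single relation $dm_i=0$, this means that $\partial m_i/\partial u$ is a unit on $Z_i$.

Apply to the equation of $\cE$ the homomorphism $\cO[T]\to\cO(Z_i)[[z]]$ that is Taylor expansion on $\cO$ and sends $T$ to $c_i$. The resulting equation $E^{(i)}$ has discriminant $z^{d_i}$ times a unit. By Proposition \ref{generic}, there are an $e_i\in\{0,1\}$ and a quadratic character $\chi_i$ of $L_i$ such that
\begin{equation}\label{leaf}
w(E^{(i)}_x)=(-1)^{e_i}\chi_i(\Fr_x)\qquad\text{for almost all closed points }x\in Z_i.
\end{equation}
Fix any such $e_i$ and $\chi_i$, and any lifts $\wt c_i$. Enlarge $\Sigma$ so that, at every point of $Z_i$, the character $\chi_i$ is unramified, $\wt c_i$ is regular, and \eqref{leaf} holds. Let $Q\ge4$ be a power of $p$ that exceeds every $d_i$, and set $n=4Q$. Let $M_i(g)$ be the sign of \S\ref{M-def} for $(L_i,c_i,e_i,\chi_i)$, with $S$ the set of places over $\Sigma$. We claim that
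\begin{equation}\label{W}
W(\cE_{g^n})=\prod_{v\in\Sigma}w_v(\cE_{g^n})\cdot\prod_iM_i(g)\qquad\text{for every }g\in K.
\end{equation}

Set $t=g^n$. The fiber $\cE_t$ is smooth because no $c_i$ is a $p$-th power. At a place $v\notin\Sigma$ it has good reduction unless $t\in\cO_v$ and the point $x=(v,t(v))$ lies on some $Z_i$. These points $x$ are exactly the zeros of $c_i-t$ on $Z_i$, and they satisfy $k(x)=k(v)$. Since $t$ is a $Q$-th power, $t\equiv t(v)\bmod z^Q$ in $\cO_v$. Hence the equations of $\cE_t$ and $E^{(i)}_x$ are congruent modulo $z^{d_i+1}$. Lemma \ref{close} and \eqref{leaf} give $w_v(\cE_t)=(-1)^{e_i}\chi_i(\Fr_x)$, and \eqref{W} follows.
\end{pp}

\begin{prop}\label{powers}
If $T$ is admissible, then there are a finite set of places $\Sigma$ and a power $Q$ of $p$ such that, for every $g\in K$ that vanishes on $\Sigma$, the fiber $\cE_{g^{4Q}}$ is smooth and $W(\cE_{g^{4Q}})=W(\cE_0)$.
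\end{prop}

\begin{proof}
By Lemma \ref{close} and Proposition \ref{recip}, each factor in \eqref{W} equals its value at $g=0$ once $v(g^n)$ is large enough for every $v\in\Sigma$. Neither $\Sigma$ nor the required bound depends on $Q$, so it suffices to take $Q$ large.
\end{proof}

\begin{lem}\label{rank}
Suppose that $\cE$ is non-isotrivial, and set $F=K(T)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item A finite purely inseparable extension of $F$ does not change the rank of $\cE$.
\item If $F_1,F_2,\dots$ are distinct separable quadratic extensions of $F$ that have the same compositum with $\ov K$, then $\cE(F_m)=\cE(F)$ for all but finitely many $m$.
\item For every finite set of places $\Sigma$ and every $N$, there is a separable $R\in K(X)$ of degree $2$ such that $R^*\cE$ has the same rank as $\cE$ and $v(R(s))\ge N$ for all $s\in\bP^1(K)$ and $v\in\Sigma$.
\end{enumerate}
\end{lem}

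\begin{proof}
(a) Multiplication by $p^m$ factors through the $m$-fold Frobenius, so it maps $\cE(F^{1/p^m})$ into $\cE(F)$.

(b) By the Lang--N\'eron theorem, $\cE(F_1\ov K)$ is finitely generated, so all its points are defined over a finite extension $F'$ of $F$. Only finitely many $F_m$ lie in $F'$, and the others satisfy $F_m\cap F'=F$.

(c) Suppose that $p\ne2$. Choose a $\lambda\in K^\times$ that is a nonsquare in $K_v$ for every $v\in\Sigma$. Then $1/(X^2-\lambda)$ is bounded on each $\bP^1(K_v)$, so $h/(X^2-\lambda)$ has the required valuations for a suitable $h\in K^\times$. The same holds for $R=h/(\mu X^2-\lambda)$ whenever $\mu\in K^\times$ is a square in each $K_v$. Such $\mu$ represent infinitely many square classes of $K$, so (b) applies to the fields $F(\sqrt{(\lambda+h/T)/\mu})$.

If $p=2$, argue in the same way with $R=h/(X^2+X+\lambda+\mu)$. Here $\lambda$ is chosen outside, and $\mu$ inside, the subgroup $\{a^2+a:a\in K_v\}$ for every $v\in\Sigma$.
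\end{proof}

The use of a quadratic substitution to confine a parameter to a small $v$-adic set is modeled on \cite{CCH05}.

\begin{thm}\label{pullback}
Suppose that $\cE$ is non-isotrivial and has good reduction at $t_0\in\bP^1(K)$. There is a nonconstant $\varphi\colon\bP^1_K\to\bP^1_K$ such that $\varphi^*\cE$ has the same rank as $\cE$ and, for every $s\in\bP^1(K)$, the fiber $\cE_{\varphi(s)}$ is smooth with $W(\cE_{\varphi(s)})=W(\cE_{t_0})$.
\end{thm}

\begin{proof}
Choose an admissible coordinate $T$ with origin $t_0$. We may assume that the substitution $T=T_2^4$ preserves the rank. If $p=2$, this is Lemma \ref{rank}~(a). If $p\ne2$, then $K^{\times p}$ meets every square class, so Lemma \ref{rank}~(b) provides $h_1,h_2\in K^{\times p}$ for which the substitutions $T=h_1T_1^2$ and $T_1=h_2T_2^2$ preserve the rank. We then replace $T$ by $T/(h_1h_2^2)$, which is still admissible.

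Let $\Sigma$ and $Q$ be as in Proposition \ref{powers}. By Lemma \ref{rank}~(a), the substitution $T=T_3^{4Q}$ also preserves the rank. Apply Lemma \ref{rank}~(c) with $N=1$ to the resulting curve over $K(T_3)$, and set $\varphi=R^{4Q}$.
\end{proof}

\section{Variation caused by a separable multiplicative fiber}\label{var}

We now use \eqref{W} to change the root number. The idea is to choose a coordinate that has a prescribed critical point on a multiplicative component, so that Lemma \ref{index}~(d) applies, and that is in general position at all other bad points over the same place.

\begin{thm}\label{vary}
Let $\cE$ be an elliptic curve over $K(T)$ that has multiplicative reduction at a closed point of $\bP^1_K$ whose residue field is separable over $K$. For every finite set of places $\Sigma_0$, every nonempty open $\mathcal U\subset\prod_{v\in\Sigma_0}\bP^1(K_v)$ contains points $t_1,t_2\in\bP^1(K)$ with smooth fibers and $W(\cE_{t_2})=-W(\cE_{t_1})$.
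\end{thm}

\begin{proof}
We use the notation of \S\ref{spread}, with $Z_0$ corresponding to the given point. After enlarging $\Sigma$, we may assume that $\Sigma_0\subset\Sigma$, that $Z_0$ is \'etale over $C^\circ$, and that the fibers over $Z_0$ are nodal. The two branches at the node define a character $\chi_0$ of $\pi_1(Z_0)$. Fix a $d\ge3$ with $d\ge d_i$ for every $i$.

\emph{Step 1: jets of transversal arcs.} Let $B_i\subset Z_i\times\bA^d$ be the open subset of those $(x,b_1,\dots,b_d)$ at which $\partial m_i/\partial u+b_1\,\partial m_i/\partial T\neq0$. Taylor expansion and the substitution $T\mapsto c_i+b_1z+\dots+b_dz^d$ give a Weierstrass equation over $\cO(B_i)[[z]]$ with discriminant $z^{d_i}$ times a unit. Proposition \ref{generic} supplies $B_i^\circ$, $e_i$, and a character $\chi_i'$ of $\pi_1(B_i^\circ)$. For $i=0$ we take $B_0^\circ=B_0$, $e_0=1$, and $\chi_0'$ the pullback of $\chi_0$.

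The complement of $B_i^\circ$ in $Z_i\times\bA^d$ lies in the zero locus of a nonzero $P_i\in\cO(Z_i)[b_1,\dots,b_d]$. We enlarge $\Sigma$ so that $P_i$ is nonzero over every point of $Z_i$.

\emph{Step 2: an auxiliary place.} By the Chebotarev density theorem, there are places $v_0\notin\Sigma$ of arbitrarily large degree that split completely in the maximal separable subextension of every $L_i/K$. Fix one, and set $k_0=k(v_0)$. All the points $x_0,\dots,x_m$ of $\bigcup Z_i$ over $v_0$ have residue field $k_0$, so their $T$-coordinates $\theta_0,\dots,\theta_m\in k_0$ are distinct. We number them so that $x_0\in Z_0$, and we write the branch of $Z_0$ at $x_0$ as $T=\tau(z)\in k_0[[z]]$. The number $m$ and the degrees of the $P_i$ are bounded independently of $v_0$. For large $k_0$ we may therefore make the following two choices.

First, we choose $\rho,b\in k_0$ such that $b$ is a fourth power, none of the elements $\rho_j=\rho+\theta_j-\theta_0$ equals $0$ or $b$, and $\eta(\rho-b)=-\eta(\rho)$. If $p\ne2$, we take $b=1$ and note that $\rho(\rho-1)$ is a nonsquare for $(\#k_0-1)/2$ values of $\rho$. If $p=2$, we choose $\rho$ first and $b$ second, noting that $\eta$ takes each value at least $\#k_0/2-1$ times.

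Second, we choose $\ov h\in1+zk_0[z]/(z^{d+1})$ such that, for every $j\ge1$, the $d$-jet of the arc
\begin{equation}\label{arc}
T=\tau(z)+\ov h\cdot(\theta_j-\theta_0-z^2-z^3)
\end{equation}
through $x_j$ lies in $B_i^\circ$, where $x_j\in Z_i$. Since $\theta_j-\theta_0-z^2-z^3$ is a unit, this jet depends on $\ov h$ through an affine isomorphism. Thus it suffices for $\ov h$ to avoid a hypersurface of bounded degree.

\emph{Step 3: a new coordinate.} By weak approximation, there are $h,t_1\in K$ with $t_1\in\mathcal U$ such that, at $v_0$,
\[
h\equiv\ov h\qquad\text{and}\qquad t_1\equiv\tau-\ov h\cdot(\rho+z^2+z^3)\pmod{z^{d+1}}.
\]
Let $T'=(T-t_1)/h$, and let $c_i'\in L_i$ be its class. Then $T'(x_j)=\rho_j\ne0$, and
\[
c_0'\equiv\rho+z^2+z^3\bmod z^4\qquad\text{at }x_0.
\]
For $j\ge1$, the arc $T'=\rho_j$ has the $d$-jet \eqref{arc}. It is transversal to the $Z_i$ that contains $x_j$, so $dc_i'$ does not vanish at $x_j$. In particular, every $dc_i'$ is nonzero, and $T'$ is admissible.

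Sending $x\in Z_i$ to the $d$-jet of the arc $T'=c_i'(x)$ defines a rational section $Z_i\dashrightarrow B_i^\circ$, which is regular at the $x_j\in Z_i$ with $j\ge1$. Let $\chi_i$ be the pullback of $\chi_i'$; for $i=0$ this is the earlier $\chi_0$. By Lemma \ref{close}, the pairs $(e_i,\chi_i)$ satisfy \eqref{leaf} for the coordinate $T'$. By construction, the $\chi_i$ are unramified at all the $x_j$.

Choose the lifts $\wt c_i^{\,\prime}$ to be regular at all the $x_j$ and to satisfy $\wt c_0^{\,\prime}\equiv\wt\rho+z^2+z^3\bmod z^4$ at $x_0$, for some lifts of $\rho$ and $z$. If $p=2$, this is possible by weak approximation, because a lift may be changed by twice any function. Enlarge $\Sigma$ so that it contains $v_0$ and \eqref{W} holds for $T'$ with these choices.

\emph{Step 4: comparison of two fibers.} The element $b$ is an $n$-th power in $k_0$, where $n=4Q$. Choose a $g\in K$ that is integral at $v_0$ with $g(v_0)^n=b$ and is very small at the other places of $\Sigma$. The point $t_2=t_1+hg^n$ then lies in $\mathcal U$. We compare \eqref{W} at $g$ and at $0$ by means of Proposition \ref{recip}, which applies because $\rho_j\ne0,b$.

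The terms over $\Sigma\setminus\{v_0\}$ agree. Both fibers have good reduction at $v_0$. For $j\ge1$, we have $M_{x_j}(g)=M_{x_j}(0)=1$ by Lemma \ref{index}~(a), since the characters are unramified. At $x_0$, we have $e_0=1$, the character $\chi_0$ is unramified, and $\wt g^{\,n}$ is congruent modulo $z^4$ to a constant that lifts $b$. Lemma \ref{index}~(d) gives
\[
M_{x_0}(g)/M_{x_0}(0)=\eta(\rho)/\eta(\rho-b)=-1.
\]
Therefore $W(\cE_{t_2})=-W(\cE_{t_1})$.
\end{proof}

\begin{cor}\label{vary-odd}
If $p\ne2$, then the conclusion of Theorem \ref{vary} holds whenever $j(\cE)$ has a pole at a closed point $\tau$ with $K(\tau)/K$ separable.
\end{cor}

\begin{proof}
We may assume that $\tau$ is cut out by an irreducible $m\in K[T]$. Let $c\in K(\tau)$ be the class of $T$, and choose a $t_0\in K\cap\mathcal U$ different from $\tau$. By separability, $K[T]/(m^3)\simeq K(\tau)[\varepsilon]/(\varepsilon^3)$ as $K$-algebras. Choose a $\varphi\in K[T]$ that maps to $c+\varepsilon^2$ and satisfies $\varphi(t_0)=t_0$. Then $\varphi$ maps $\tau$ to itself with ramification index $2$. At $\tau$, the curve $\cE$ is a quadratic twist of a Tate curve. As $p\ne2$, the twisting character becomes unramified after pullback, so $\varphi^*\cE$ is multiplicative at $\tau$. It remains to apply Theorem \ref{vary} to $\varphi^*\cE$ and the nonempty open set $\varphi^{-1}(\mathcal U)$.
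\end{proof}

\section{Construction of families of generic rank $0$}

It remains to prove Theorem \ref{main-ann}. We adjust the rank and the sign by a constant quadratic twist. For the assertion about $j$, we need a family whose root number is constant near $T=0$ without any inseparable base change.

\begin{lem}\label{twist}
Let $\cE$ be a non-isotrivial elliptic curve over $K(T)$ that has good reduction at a $t_0\in\bP^1(K)$ with $j(\cE_{t_0})\notin k$. There is a quadratic character $\chi$ of $K$ such that the twist $\cE^\chi$ has rank $0$ and $W(\cE^\chi_{t_0})=-1$.
\end{lem}

\begin{proof}
By Lemma \ref{rank}~(b), applied to the constant quadratic extensions of $K(T)$, all but finitely many $\cE^\chi$ have rank $0$. It therefore suffices to find infinitely many twists of $E=\cE_{t_0}$ with root number $-1$.

Since $j(E)$ has a pole, a preliminary twist lets us assume that $E$ is multiplicative at some place $v_0$. Let $\chi$ be unramified at $v_0$ and trivial at the other bad places. The product of the $\chi_v(-1)$ over the good places is then $1$ by reciprocity, so $W(E^\chi)=\chi(\Fr_{v_0})W(E)$. By weak approximation for Kummer or Artin--Schreier equations, infinitely many such $\chi$ exist with either value at $\Fr_{v_0}$.
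\end{proof}

\begin{pp}[A family with separable $j$-invariant]\label{sep-fam}
Suppose that $p\ge5$. Choose a $u\in K\setminus K^p$ and a nonsquare $\nu\in k^\times$, and set $n=4p$. Define
\[
\alpha=(2T^n+u)^2-\nu T^4,\qquad\beta=(T^n+1)^2-\nu T^4.
\]
Then $\alpha-\beta=3(T^n-c_1)(T^n-c_2)$, where $c_1=1-u$ and $c_2=-(u+1)/3$ are not $p$-th powers. The roots of $\beta$ are algebraic over $k$ and those of $\alpha-\beta$ are not, so $\alpha$ and $\beta$ are coprime. For $\delta\in K^\times$, consider
\[
\cE^\delta\colon\ y^2=x^3-3\delta^2\alpha\beta\,x-2\delta^3\alpha\beta^2.
\]
Its invariants are
\[
\Delta=1728\,\delta^6\alpha^2\beta^3(\alpha-\beta),\qquad c_6=1728\,\delta^3\alpha\beta^2,\qquad j=1728\,\alpha/(\alpha-\beta).
\]
Because of the term $\nu T^4$ in $\alpha$, we have $dj/dT\ne0$. The fiber at $T=0$ is smooth, and its $j$-invariant $1728u^2/(u^2-1)$ is not in $k$.
\end{pp}

\begin{lem}\label{sep-const}
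For every $\delta$, there are a finite set of places $\Sigma$ and an $N$ such that $\cE^\delta_t$ is smooth and $W(\cE^\delta_t)=W(\cE^\delta_0)$ for every $t\in K$ with $v(t)\ge N$ for all $v\in\Sigma$.
\end{lem}

\begin{proof}
The elements $f_i=(c_i+1)^{2p}-\nu^pc_i$ are nonzero because $c_i\notin K^p$. Choose a nonempty $\Sigma$ outside which $du$ has no zero and $u$, $\delta$, $c_1-c_2$, $f_1$, $f_2$, and the resultant of $\alpha$ and $\beta$ are units. For large $N$, the fiber $\cE^\delta_t$ is smooth. Let $v\notin\Sigma$.

If $v(t)<0$, then $\alpha(t)$, $\beta(t)$, and $\alpha(t)-\beta(t)$ all have valuation $2nv(t)$, so the reduction is good. Suppose that $v(t)\ge0$. Then at most one of these three elements vanishes at $v$.

If $\alpha(t)$ or $\beta(t)$ vanishes at $v$, then $t(v)\ne0$, so $\nu$ is a square in $k(v)$. Hence $\deg v$ is even, and every element of $\bF_p$ is a square in $k(v)$. Since $j(t)$ is integral at $v$, we get $w_v(\cE^\delta_t)=1$.

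If $t^n-c_i$ vanishes at $v$, then the reduction is multiplicative. It is split if and only if $-c_6$ is a square in $k(v)$. We have $\alpha(t)^p\equiv\beta(t)^p\equiv f_i$ at $v$, so $w_v(\cE^\delta_t)=-\chi_i(\Fr_v)$, where $\chi_i$ is the character of $K(\sqrt{-3\delta f_i})/K$.

Consequently,
\[
W(\cE^\delta_t)=\prod_{v\in\Sigma}w_v(\cE^\delta_t)\cdot M_1(t)M_2(t),
\]
where $M_i$ is the sign of \S\ref{M-def} for $L=K$, $c=c_i$, $e=1$, $\chi=\chi_i$, and $S=\Sigma$. The claim now follows from Lemma \ref{close} and Proposition \ref{recip}.
\end{proof}

\begin{thm}\label{main}
There is a non-isotrivial elliptic curve over $K(T)$ of rank $0$ all of whose fibers over $\bP^1(K)$ are smooth with root number $-1$. If $p\ge5$, then there is one whose $j$-invariant is not in $K(T^p)$.
\end{thm}

\begin{proof}
Start with the curve $y^2+xy=x^3+T$ and any $t_0\in K\setminus k$. Twist it as in Lemma \ref{twist}, and then apply Theorem \ref{pullback}. This proves the first assertion.

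Suppose that $p\ge5$. By Lemma \ref{twist}, there is a $\delta$ for which the curve $\cE^\delta$ of \S\ref{sep-fam} has rank $0$ and $W(\cE^\delta_0)=-1$. Let $\Sigma$ and $N$ be as in Lemma \ref{sep-const}, and let $R$ be as in Lemma \ref{rank}~(c). Then $R^*\cE^\delta$ has rank $0$, and all its fibers over $\bP^1(K)$ are smooth with root number $-1$. Both $j$ and $R$ have nonzero derivative, so $j\circ R\notin K(T^p)$.
\end{proof}

\end{document}
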